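\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}[1]{\overline{\mathrm{M}}_{0,#1}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\CB}[1]{\overline{\mathrm{CB}}(#1)}

\title[The cone of $\sltwo$ conformal block divisors]{The closed cone of $\sltwo$ conformal block divisors\\ on $\overline{\mathrm{M}}_{0,n}$ is not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fakhruddin asked whether the conformal block divisors of a fixed simple Lie algebra, taken over all levels and weights, span a cone in $N^1(\M{n})$ with finitely generated closure. We show that the answer is no for $\sltwo$ and every $n\ge 13$. The proof gives two explicit effective curve classes on $\M{13}$ such that a class in the closed cone which vanishes on the first also vanishes on the second, although no linear inequality accounts for this.
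\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\M{n}$ of stable $n$-pointed rational curves carries a vector bundle of conformal blocks for every simple Lie algebra $\mathfrak g$, level $\ell$, and $n$-tuple of weights of level $\ell$ \cite{TUY89}. In the convention of \cite{Fak12} these bundles are globally generated. Their first Chern classes, called \emph{conformal block divisors} or \emph{coinvariant divisors}, are therefore nef. Let
\[ \CB{\mathfrak g,n}\subseteq N^1(\M{n}) \]
be the closure of the convex cone that they span when $\mathfrak g$ is fixed and the level and weights vary. Fakhruddin asked whether this cone is finitely generated \cite[Question 7.1]{Fak12}. We answer the question in the negative.

\begin{thm}\label{thm:main}
For every $n\ge 13$, the cone $\CB{\sltwo,n}$ is not finitely generated.
\end{thm}

Earlier results pointed the other way. For $n\le 5$ the $\sltwo$ divisors generate the nef cone. For $n=6$, computations led Fakhruddin to conjecture that they span a cone with $128$ extremal rays, given by one divisor of level one and by pullbacks from GIT quotients of $(\mathbb P^1)^6$. Swinarski proved that no other extremal ray of the nef cone of $\M{6}$ contains a nonzero $\sltwo$ divisor, and noted that finite generation was not known for any $\mathfrak g$ once $n\ge 6$ \cite[Section 4]{Swi11}. Several infinite families are known to span finitely generated cones. These include the divisors of type A and level one \cite[Theorem 1.1]{GG12}, the symmetric $\mathfrak{sl}_n$ divisors of rank one \cite{Kaz14}, and the $\sltwo$ divisors of rank one (see \cite[Section 8]{Hob16}).

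Theorem \ref{thm:main} follows from a more explicit statement. In Section \ref{subsec:curves} we define an F-curve $F_0$ on $\M{13}$ and a sum $\Gamma$ of F-curves.

\begin{thm}\label{thm:two}
\leavevmode
\begin{enumerate}
\item If $\Delta\in\CB{\sltwo,13}$ and $\Delta\cdot\Gamma=0$, then $\Delta\cdot F_0=0$.
\item For every $N\ge1$ there is an $\sltwo$ conformal block divisor $D_N$ of level $7N+2$ with
\[ D_N\cdot\Gamma=2\qquad\text{and}\qquad D_N\cdot F_0=N+1. \]
\end{enumerate}
\end{thm}

On a finitely generated cone, (1) would force an inequality $\Delta\cdot F_0\le C\,\Delta\cdot\Gamma$, and (2) rules this out. This way of disproving finite generation comes from information theory. Kaced and Romashchenko \cite{KR13} call implications of this kind essentially conditional, and use them to derive Mat\'u\v s's theorem \cite{Mat07} that the closed entropy cone is not polyhedral.

The growth in (2) has a simple source. For the weights we use, $D_N\cdot F_0$ counts the invariants in a tensor product of four large representations of $\sltwo$, while only three large representations enter $D_N\cdot\Gamma$. For (1), we first treat a single conformal block divisor, by turning vanishing on F-curves into linear inequalities on the weights. The link between such vanishing and polytopes appears in \cite[Proposition 3.9]{Swi11}. Passing to the closure requires control of sequences of unbounded level, which the next result provides. We write $\D_\ell(\lambda)$ for the $\sltwo$ divisor of level $\ell$ and weights $\lambda$, and $|\lambda|$ for the sum of the weights.

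\begin{thm}\label{thm:limit}
Let $\Delta=\lim_{k} c_k\D_{\ell_k}(\lambda^k)$ be a nonzero class on $\M{n}$, where $c_k>0$. Suppose that for some $\eta>0$ we have $|\lambda^k|\ge(2+\eta)\ell_k$ for all $k$. Then there is an $\sltwo$ conformal block divisor which vanishes on exactly the same F-curves as $\Delta$.
\end{thm}

To verify the hypothesis on $|\lambda^k|$, we expand $\Delta$ in Fakhruddin's basis of level one divisors. Here we use Choi's technique \cite{Cho24} of translating vanishing on F-curves into relations among the coefficients in that basis.

The divisors $D_N$ also show that the usual distinguished $\sltwo$ divisors do not suffice to generate the cone.

\begin{cor}\label{cor:levels}
Let $n\ge13$ and $\ell_0\ge1$. Some $\sltwo$ conformal block divisor on $\M{n}$ lies outside the closed cone spanned by all $\sltwo$ divisors that have level at most $\ell_0$, have critical level $\ell=|\lambda|/2-1$, or come from a bundle of rank one.
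\end{cor}

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the facts on $\sltwo$ divisors that we need. Section \ref{sec:limit} proves Theorem \ref{thm:limit}. Section \ref{sec:thirteen} constructs $F_0$ and $\Gamma$ and proves Theorem \ref{thm:two}. We deduce Theorem \ref{thm:main} and Corollary \ref{cor:levels} in Section \ref{sec:cons}, and list what remains open in Section \ref{sec:further}.

\subsection{Notation}
We work over $\mathbb C$, and divisor classes have real coefficients. Put $[n]=\{1,\dots,n\}$. A weight of $\sltwo$ is a nonnegative integer $p$, and $V_p$ is the irreducible representation of dimension $p+1$. For $\lambda\in\R^n$ and $X\subseteq[n]$, we write $\lambda_X=\sum_{i\in X}\lambda_i$ for the partial sum and $\lambda|_X$ for the subvector. Symmetric difference is denoted by $\triangle$. Distances in $\R^d$ are measured in the maximum norm.

\section{Preliminaries}\label{sec:prelim}

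\subsection{F-curves}
Let $Q$ be a partition of $[n]$ into $m\ge4$ nonempty blocks. Attaching a fixed stable curve for each block with more than one element gives a map $\xi_Q\colon\M{m}\to\M{n}$, whose source has its markings indexed by $Q$. For $Q=\{I,J,K,M\}$, the class of the image is the \textbf{F-curve} $F(I,J,K,M)$. F-curves span $N_1(\M{n})$ \cite{Kee92}. For general $Q$, the map $\xi_Q$ sends the F-curves of $\M{m}$ to the F-curves whose blocks are unions of blocks of $Q$.

\subsection{Conformal block divisors for \texorpdfstring{$\sltwo$}{sl2}}
Fix $\ell\ge1$ and $\lambda\in\{0,\dots,\ell\}^n$. Let $r_\ell(\lambda)$ be the rank of the corresponding bundle. Its first Chern class $\D_\ell(\lambda)$ is nef by \cite[Lemma 2.5]{Fak12}. Adding a point of weight zero corresponds to pullback along the forgetful map, and factorization gives
\begin{equation}\label{eq:factor}
\xi_Q^*\D_\ell(\lambda)=\sum_{\mu\in\{0,\dots,\ell\}^Q}\Big(\prod_{X\in Q}r_\ell\big(\lambda|_X,\mu(X)\big)\Big)\D_\ell(\mu),
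\end{equation}
together with the same formula for ranks \cite[Proposition 2.4]{Fak12}. Here $r_\ell(p,q)$ is $1$ if $p=q$ and $0$ otherwise. By the fusion rules (see \cite[Proposition 3.1]{Swi11}), $r_\ell(p_1,p_2,p_3)=1$ if $p_1+p_2+p_3$ is even and
\begin{equation}\label{eq:fusion}
2\max\{p_1,p_2,p_3\}\le p_1+p_2+p_3\le2\ell,
\end{equation}
and $r_\ell(p_1,p_2,p_3)=0$ otherwise. In the first case we call the triple \textbf{admissible}.

Take a trivalent tree with leaves $[n]$. A \textbf{labeling} for $(\ell,\lambda)$ assigns an integer to every edge, so that the edge at the leaf $i$ receives $\lambda_i$ and the triple at every internal vertex is admissible. By factorization there are $r_\ell(\lambda)$ labelings. If an edge separates $X$ from its complement, we denote its label by $q(X)$. Induction on $|X|$ gives
\begin{equation}\label{eq:bounds}
0\le q(X)\le\min\{\ell,\lambda_X\},\qquad q(X)\equiv\lambda_X\pmod 2 .
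\end{equation}
For each F-curve $F=F(I,J,K,M)$, fix a trivalent tree $\tau_F$ in which each of the four blocks is cut off by an edge.

\begin{thm}[{\cite[Propositions 2.7 and 4.2]{Fak12}, \cite[Lemma 3.3]{Swi11}}]\label{thm:degree}
We have
\[ \D_\ell(\lambda)\cdot F=\sum_q\max\Big\{0,\ \frac{q(I)+q(J)+q(K)+q(M)}2-\ell\Big\}, \]
where $q$ runs over the labelings of $\tau_F$ for $(\ell,\lambda)$.
\end{thm}

This is \eqref{eq:factor} combined with B.~Alexeev's form of the four point formula, $\deg\D_\ell(\mu)=r_\ell(\mu)\max\{0,|\mu|/2-\ell\}$. By \eqref{eq:bounds}, it has two immediate consequences:
\begin{align}
\D_\ell(\lambda)\ne0\ &\Longrightarrow\ r_\ell(\lambda)>0\text{ and }|\lambda|>2\ell,\label{eq:crit}\\
\D_\ell(\lambda)\cdot F(I,J,K,M)>0\ &\Longrightarrow\ \lambda_I+\lambda_J+\lambda_K>\ell.\label{eq:three}
\end{align}

For $T\subseteq[n]$ of even size, let $L_T$ be the level one divisor with weight $1$ on $T$ and weight $0$ elsewhere. By \eqref{eq:factor}, $\xi_Q^*L_T=L_{T'}$, where $T'$ is the set of blocks that meet $T$ in an odd number of points. In particular, $L_T\cdot F=1$ if all four blocks of $F$ have this property, and $L_T\cdot F=0$ otherwise. Thus $L_T=0$ for $|T|\le2$.

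\begin{thm}\label{thm:basis}
\leavevmode
\begin{enumerate}
\item \cite[Theorem 4.3]{Fak12} The $L_T$ with $|T|\ge4$ form a basis of $N^1(\M{n})$.
\item \cite[Proposition 3.7]{Cho24} A class which vanishes on every F-curve having $\{i\}$ as a block is a pullback under the map forgetting $i$. Equivalently, its coefficient of $L_T$ is zero whenever $i\in T$.
\end{enumerate}
\end{thm}

We also use the following standard symmetry of the fusion rules.

\begin{lem}\label{lem:flip}
Let $S\subseteq[n]$ have even size. Put $\varepsilon_i=\ell-\lambda_i$ for $i\in S$ and $\varepsilon_i=\lambda_i$ for $i\notin S$. On any trivalent tree, replacing $q(X)$ by $\ell-q(X)$ whenever $|X\cap S|$ is odd is a bijection from the labelings for $(\ell,\lambda)$ to those for $(\ell,\varepsilon)$.
\end{lem}

\begin{proof}
At each vertex either no label or two labels change. The substitution $(p_1,p_2,p_3)\mapsto(\ell-p_1,\ell-p_2,p_3)$ preserves the parity of the sum and permutes the four linear inequalities in \eqref{eq:fusion}.
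\end{proof}

\subsection{A nonvanishing lemma}
The converse of \eqref{eq:crit} is known; see \cite{BGM16}. We need a version that keeps track of one marked point.

\begin{lem}\label{lem:nonvan}
Let $n\ge4$. Suppose that $r_\ell(\mu)>0$, $|\mu|>2\ell$ and $\mu_i>0$. Then $\D_\ell(\mu)\cdot F>0$ for some F-curve $F$ having $\{i\}$ as a block.
\end{lem}

\begin{proof}
\textbf{Step 1.} A vector $\nu$ with at least four entries, all in $\{1,\dots,\ell\}$, and with $|\nu|=2\ell+2$, has $r_\ell(\nu)>0$.

If there are at least five entries, the two smallest have sum at most $2(2\ell+2)/5<\ell+1$. They form an admissible triple with their sum, so we may replace them by it and use induction. If there are four entries, order them so that $\nu_3+\nu_4\le\ell+1$, and put $p=\nu_3+\nu_4-2=2\ell-\nu_1-\nu_2$. Then both $(\nu_1,\nu_2,p)$ and $(\nu_3,\nu_4,p)$ are admissible.

\textbf{Step 2.} We prove the lemma by induction on $n$.

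The case $n=4$ is Theorem \ref{thm:degree}. For $n\ge5$, let $\mu_j\le\mu_k$ be the two smallest entries with index different from $i$, and let $\mu'$ be the vector of the other $n-2$ entries. By \eqref{eq:factor}, nefness and the induction hypothesis, it is enough to find $p$ such that
\[ (\mu_j,\mu_k,p)\text{ is admissible},\qquad r_\ell(p,\mu')>0,\qquad p+|\mu'|>2\ell. \]
If $\mu_j=0$, take $p=\mu_k$. Otherwise all entries of $\mu$ are positive. The values of $p$ allowed by the first condition form a progression of step $2$ with largest term
\[ h=\min\{\mu_j+\mu_k,\ 2\ell-\mu_j-\mu_k\}. \]
Since $|\mu|>2\ell$ and $|\mu'|>\mu_j+\mu_k$, we have $h+|\mu'|>2\ell$. Since $r_\ell(\mu)>0$, some term $p_0$ satisfies the second condition. If $p_0+|\mu'|>2\ell$, we are done. If not, some term $p>p_0$ has $p+|\mu'|=2\ell+2$, and Step 1 applies to $(p,\mu')$.
\end{proof}

\section{Limits of Conformal Block Divisors}\label{sec:limit}

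Theorem \ref{thm:degree} expresses an intersection number as a sum over the lattice points of a polytope. Along a sequence of weights these polytopes may become very thin, so volume estimates do not apply directly. We use instead the following lemma. Its rounding step is the one in the proximity theorem of Cook, Gerards, Schrijver and Tardos \cite{CGST86}.

\begin{lem}\label{lem:round}
Let $A$ be an integer matrix with $d$ columns. There is a constant $C$ with the following property. Let $\Pi=\{x\in\R^d: Ax\le\beta\}$ be bounded, let $\Lambda$ be a coset of $2\Z^d$ in $\Z^d$, and let $p\in\Pi$ and $0<\theta\le1$. Then at least $(2C/\theta+1)^{-d}\,|\Pi\cap\Lambda|$ points of $\Pi\cap\Lambda$ lie within distance $\theta\operatorname{diam}\Pi+C$ of $p$.
\end{lem}

\begin{proof}
Prescribing a weak sign for each coordinate of $Ay$ defines a rational polyhedral cone. Choose finitely many generators in $2\Z^d$ for each of these cones, and let $C$ be the sum of the norms of all the generators.

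Given $q\in\Pi\cap\Lambda$, write $p-q=\sum_jc_jy_j$, where $c_j\ge0$ and the $y_j$ generate one such cone. Put
\[ q'=q+\sum_j\lfloor(1-\theta)c_j\rfloor\,y_j. \]
Each coordinate of $Aq'$ lies between the corresponding coordinates of $Aq$ and $Ap$. Hence $q'\in\Pi\cap\Lambda$. Moreover, $q'$ is within distance $C$ of $p+\theta(q-p)$, so it is within distance $\theta\operatorname{diam}\Pi+C$ of $p$. Two points with the same image $q'$ are within distance $2C/\theta$ of each other. So each fiber of $q\mapsto q'$ has at most $(2C/\theta+1)^d$ elements.
\end{proof}

Let $F=F(I,J,K,M)$ and $t\in[0,1]^n$. Give the leaf edges of $\tau_F$ the labels $t_i$. Let $\Pi_F(t)\subseteq[0,1]^{n-3}$ be the polytope of real labels on the internal edges that satisfy \eqref{eq:fusion} with $\ell=1$ at every vertex. We say that $F$ is \textbf{active} at $t$ if
\[ e_F(t,q)=\frac{q(I)+q(J)+q(K)+q(M)}{2}-1 \]
is positive for some $q\in\Pi_F(t)$. If $r_\ell(\lambda)>0$, then the labelings of $\tau_F$ for $(\ell,\lambda)$ are the points of $\ell\,\Pi_F(\lambda/\ell)$ in the coset of $2\Z^{n-3}$ prescribed by \eqref{eq:bounds}.

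\begin{prop}\label{prop:active}
Suppose that $\ell_k\to\infty$, $t^k:=\lambda^k/\ell_k\to t$ and $r_{\ell_k}(\lambda^k)>0$. Put
\[ d_k(F)=\frac{\D_{\ell_k}(\lambda^k)\cdot F}{\ell_k\,r_{\ell_k}(\lambda^k)}\in[0,1]. \]
If $F$ is active at $t$, then $\liminf_k d_k(F)>0$. Otherwise $d_k(F)\to0$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:degree}, $d_k(F)$ is the average of $\max\{0,e_F(t^k,q/\ell_k)\}$ over all labelings $q$. If $d_k(F)\ge\delta>0$ along a subsequence, then the corresponding polytopes $\Pi_F(t^k)$ contain points with $e_F\ge\delta$. An accumulation point of these shows that $F$ is active at $t$.

Conversely, let $p\in\Pi_F(t)$ have $e_F(t,p)=\delta>0$. Hoffman's bound \cite{Hof52} states that the distance from a point to a nonempty polyhedron $\{Ax\le\beta\}$ is at most a constant, depending only on $A$, times the largest violation of the inequalities at that point. The polytopes $\Pi_F(t^k)$ are nonempty, so there are points $p^k\in\Pi_F(t^k)$ converging to $p$. Apply Lemma \ref{lem:round} to $\ell_k\Pi_F(t^k)$, the point $\ell_kp^k$ and $\theta=\delta/4$. A proportion of the labelings, bounded below independently of $k$, has $q/\ell_k$ within distance $\delta/4+C/\ell_k$ of $p^k$. The function $e_F$ is $2$-Lipschitz in $q$, so these labelings satisfy $e_F(t^k,q/\ell_k)\ge\delta/3$ for large $k$.
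\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We may assume that all the divisors are nonzero. If the levels are bounded along a subsequence, then one divisor occurs infinitely often and $\Delta$ is a positive multiple of it. So assume that $\ell_k\to\infty$ and, after passing to a subsequence, that $\lambda^k/\ell_k\to t$. Then $|t|>2$, and every $\Pi_F(t)$ is nonempty by compactness. Let $\mathcal A$ be the set of F-curves active at $t$.

Consider the set of $t'\in[0,1]^n$ such that $|t'|>2$, every $\Pi_F(t')$ is nonempty, and the set of curves active at $t'$ is $\mathcal A$. By Fourier--Motzkin elimination, it is a Boolean combination of rational half-spaces. It contains $t$, so it contains a rational point $t'$. Choose a rational point in each $\Pi_F(t')$, with $e_F>0$ there when $F\in\mathcal A$. Choose $\ell'$ so that multiplication by $\ell'$ turns all coordinates of these points and of $t'$ into even integers, and put $\lambda'=\ell't'$. Then $r_{\ell'}(\lambda')>0$, and Theorem \ref{thm:degree} gives
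\[ \D_{\ell'}(\lambda')\cdot F>0\iff F\in\mathcal A. \]
Since $|\lambda'|>2\ell'$, Lemma \ref{lem:nonvan} shows that $\mathcal A\ne\emptyset$.

The classes $\D_{\ell_k}(\lambda^k)/(\ell_kr_{\ell_k}(\lambda^k))$ are bounded, because F-curves span $N_1(\M{n})$. A subsequence converges to a class $\Delta'$. By Proposition \ref{prop:active}, $\Delta'$ is positive exactly on the curves in $\mathcal A$. In particular $\Delta'\neq0$, so $\Delta'$ is a positive multiple of $\Delta$. Hence $\D_{\ell'}(\lambda')$ is the required divisor.
\end{proof}

\section{Two Curve Classes on \texorpdfstring{$\M{13}$}{M0,13}}\label{sec:thirteen}

\subsection{The curves}\label{subsec:curves}
We index the thirteen points by $P\sqcup Z$, where
\[ P=\{s,a,w,b_1,b_2,b_3,x_1,x_2,x_3\},\qquad Z=\{z_1,z_2,z_3,z_4\}. \]
Put $S=Z\cup\{a,w\}$. A block $X$ is called \textbf{even} or \textbf{odd} according to the parity of $|X\cap S|$. Put
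\[ B=\{b_1,b_2,b_3\},\qquad J_1=\{b_1,x_1\},\qquad J_2=\{b_2,b_3,x_2,x_3\}. \]
For a nonempty set $J\subseteq J_1\cup J_2$, and for $x_j\notin J$, define
\[ C(J,a)=F(\{s\},J,\{a\},*),\qquad C(J,x_j)=F(\{s\},J,\{x_j,z_1\},*), \]
where $*$ stands for the remaining points. In both curves the first two blocks are even and the last two are odd.

\begin{defn}\label{def:gamma}
Let $F_0=C(B,a)$. Let $\Gamma$ be the sum of the following F-curves:
\begin{enumerate}
\item[(i)] all F-curves having a two-element subset of $Z$ as a block;
\item[(ii)] all F-curves with four even blocks;
\item[(iii)] $C(\{b_j\},x_j)$ for $j=1,2,3$;
\item[(iv)] $C(J_1,a)$ and $C(J_2,a)$.
\end{enumerate}
\end{defn}

A nef class vanishes on $\Gamma$ exactly when it vanishes on each of these curves. The curves in (i) and (ii) will reduce the problem to ordinary tensor products of $\sltwo$. Those in (iii) will force each $x_j$ to weigh at least as much as $b_j$. Those in (iv) will then bound the total weight of $B$.

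The first two families already constrain every nef class.

\begin{lem}\label{lem:walsh}
Let $\Delta$ be a nef class that vanishes on the curves in (i) and (ii). Then for all distinct $z,z',z''\in Z$,
\[ \Delta\cdot F(\{z\},\{z'\},\{z''\},*)\ \ge\ \Delta\cdot F_0. \]
\end{lem}

\begin{proof}
Write $\Delta=\sum_{|T|\ge4}c_TL_T$. Pull back to the copy of $\M{12}$ on which $z$ and $z'$ are merged into one marking. By (i) and Theorem \ref{thm:basis}, we have $c_{U\cup\{z\}}+c_{U\cup\{z'\}}=0$ for every set $U$ of odd size at least $3$ avoiding $z$ and $z'$. In other words, a transposition of $Z$ that moves $T$ changes the sign of $c_T$. If $T\cap Z\ne\emptyset,Z$, choose three points of $Z$ of which one or two lie in $T$. Permuting them produces three sets whose coefficients are pairwise opposite. Hence $c_T=0$.

The remaining sets $T$ have the form $U$ or $S\triangle U$, with $U\subseteq P$ of even size. Let $Q_0$ be the partition into $\{a,z_1\}$, $\{w,z_2,z_3,z_4\}$ and singletons, and index its blocks by $P$. All of them are even. So $\xi_{Q_0}^*$ sends both $L_U$ and $L_{S\triangle U}$ to $L_U$, and it sends $\Delta$ to zero by (ii). Thus $c_U=-c_{S\triangle U}$ for $|U|\ge4$. As $L_U=0$ for $|U|\le 2$, we obtain
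\[ \Delta=\sum_U\gamma_U\,(L_{S\triangle U}-L_U),\qquad \gamma_U=c_{S\triangle U}, \]
where $U$ runs over the subsets of $P$ of even size.

Put $\chi_U(X)=(-1)^{|U\cap X|}$ and $g=\frac14\sum_U\gamma_U\chi_U$. Then $g(X)$ depends only on $X\cap P$, and it does not change when $X$ is replaced by its complement. Let $F=F(I,J,K,M)$. If all four blocks are odd, then $(L_{S\triangle U}-L_U)\cdot F$ equals $1$, $0$ or $-1$ according as $\chi_U=-1$ on zero, two or four of the blocks. Hence
\begin{equation}\label{eq:fourodd}
\Delta\cdot F=g(I)+g(J)+g(K)+g(M).
\end{equation}
If $I,J$ are even and $K,M$ are odd, then $(L_{S\triangle U}-L_U)\cdot F=\frac14\chi_U(K)(1-\chi_U(I))(1-\chi_U(J))$. Hence
\begin{equation}\label{eq:twoodd}
\Delta\cdot F=g(K)-g(K\cup I)-g(K\cup J)+g(M).
\end{equation}

By \eqref{eq:fourodd}, the left side of the claimed inequality equals $4g(\emptyset)$. Let $X$ be a nonempty proper subset of $P$. By distributing $z_3$ and $z_4$ between $X$ and $P\setminus X$, we can make these two blocks both odd, and we can also make them both even. Take $\{z_1\}$ and $\{z_2\}$ as the other two blocks. Then \eqref{eq:fourodd}, \eqref{eq:twoodd} and nefness give $2g(\emptyset)\pm2g(X)\ge0$. Thus $|g|\le g(\emptyset)$, and \eqref{eq:twoodd} gives $\Delta\cdot F_0\le4g(\emptyset)$.
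\end{proof}

\subsection{Reduction to tensor products}
Given $(\ell,\lambda)$, define $\varepsilon$ as in Lemma \ref{lem:flip} for our set $S$. For $X\subseteq P$, let $m_X(p)$ be the multiplicity of $V_p$ in $\bigotimes_{i\in X}V_{\varepsilon_i}$. Let $m(p_1,\dots,p_4)$ be the dimension of the space of invariants in $V_{p_1}\otimes\dots\otimes V_{p_4}$.

By the Clebsch--Gordan rule, a tensor product of irreducible representations has a nonzero invariant exactly when the sum of the weights is even and no weight exceeds half of the sum. Consequently, the $p$ with $m_X(p)>0$ form a progression of step $2$ ending at $\varepsilon_X$ and starting at
\begin{equation}\label{eq:low}
\max\big\{\varepsilon_X\bmod 2,\ \ 2\max_{d\in X}\varepsilon_d-\varepsilon_X\big\}.
\end{equation}
We call a pair $\{k,d\}\subseteq P$ \textbf{dominant} if $\varepsilon_k+\varepsilon_d$ is at least the sum of the other seven entries of $\varepsilon|_P$.

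\begin{lem}\label{lem:wall}
Suppose that $\lambda_z=\ell$ for all $z\in Z$, and that $|\varepsilon|\le2\ell$. Let $C(J,k)$ be one of the curves above, and put $R=P\setminus(J\cup\{s,k\})$. Then
\begin{equation}\label{eq:classical}
\D_\ell(\lambda)\cdot C(J,k)=\sum_{p,q}\max\Big\{0,\frac{\varepsilon_s+p-\varepsilon_k-q}2\Big\}\,m(\varepsilon_s,p,\varepsilon_k,q)\,m_J(p)\,m_R(q).
\end{equation}
If $r_\ell(\lambda)>0$, this number is positive if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $\varepsilon_s\ge1$, $\varepsilon_J\ge1$ and $\varepsilon_s+\varepsilon_J\ge\varepsilon_k+2$;
\item[(b)] no pair $\{k,d\}$ with $d\in R$ is dominant.
\end{enumerate}
\end{lem}

\begin{proof}
Use Lemma \ref{lem:flip} to rewrite Theorem \ref{thm:degree} as a sum over labelings for $(\ell,\varepsilon)$. The triangle inequalities alone bound the sum of the labels at a vertex by $|\varepsilon|\le2\ell$. So the level imposes no condition, and the labelings are counted by ordinary tensor product multiplicities. The vector $\varepsilon$ vanishes on $Z$. If the four blocks carry the labels $\varepsilon_s,p,\varepsilon_k,q$ for $(\ell,\varepsilon)$, then they carry $\varepsilon_s,p,\ell-\varepsilon_k,\ell-q$ for $(\ell,\lambda)$. This proves \eqref{eq:classical}.

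Suppose that the term indexed by $(p,q)$ is positive. By parity, $\varepsilon_s+p\ge\varepsilon_k+q+2$. Neither $\varepsilon_s$ nor $p$ exceeds half of the sum of the four weights, so both are positive. As $p\le\varepsilon_J$, we get (a). For $d\in R$ we have $q\ge2\varepsilon_d-\varepsilon_R$. Thus $\varepsilon_s+\varepsilon_J+(\varepsilon_R-\varepsilon_d)>\varepsilon_k+\varepsilon_d$, which is (b).

Conversely, assume (a) and (b). Let $q_0$ be the number \eqref{eq:low} for $X=R$. Then $\varepsilon_s+\varepsilon_J>\varepsilon_k+q_0$. Since $r_\ell(\lambda)>0$, there is a pair $(p,q)$ for which the three multiplicities in \eqref{eq:classical} are positive. If $\varepsilon_s+p-\varepsilon_k-q>0$, we are done. Otherwise raise $p$ towards $\varepsilon_J$ in steps of $2$, and after that lower $q$ towards $q_0$, stopping as soon as $\varepsilon_s+p-\varepsilon_k-q=2$. At this moment $m_J(p)m_R(q)>0$. Also $p\ge1$, since either $p$ has been raised or $p=\varepsilon_J$. Half of the sum of the four weights equals
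\[ \varepsilon_s+p-1=\varepsilon_k+q+1, \]
and none of the four exceeds this. So $m(\varepsilon_s,p,\varepsilon_k,q)>0$, and the term is positive.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
We begin with part (1) for a single divisor.

\begin{prop}\label{prop:single}
If $\D_\ell(\lambda)\cdot\Gamma=0$, then $\D_\ell(\lambda)\cdot F_0=0$.
\end{prop}

\begin{proof}
Put $D=\D_\ell(\lambda)$, and suppose that $D\cdot\Gamma=0$ and $D\cdot F_0>0$. In particular $r_\ell(\lambda)>0$.

\textbf{Step 1.} $\lambda_z=\ell$ for all $z\in Z$.

Take distinct $z,z'\in Z$, and let $\lambda'$ be the vector of the other eleven weights. By \eqref{eq:factor}, the pullback of $D$ to the copy of $\M{12}$ on which $z$ and $z'$ are merged is $\sum_p\D_\ell(p,\lambda')$, summed over the $p$ for which $(\lambda_z,\lambda_{z'},p)$ is admissible. By (i) and nefness, every summand vanishes on the F-curves that have the merged marking as a block. So Lemma \ref{lem:nonvan} shows that
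\begin{equation}\label{eq:nop}
\text{no such $p$ satisfies $p>0$, $r_\ell(p,\lambda')>0$ and $p+|\lambda'|>2\ell$.}
\end{equation}
Some summand is nonzero, because $z$ and $z'$ lie in the same block of $F_0$. By \eqref{eq:crit} and \eqref{eq:nop}, it has $p=0$. Therefore $\lambda_z=\lambda_{z'}$, $r_\ell(\lambda')>0$ and $|\lambda'|>2\ell$.

Thus all points of $Z$ have the same weight $u$. By Lemma \ref{lem:walsh} and \eqref{eq:three}, we have $3u>\ell$, so $u\geq 1$. If $u<\ell$, then $(u,u,2)$ is admissible. Since $u$ is also an entry of $\lambda'$, factorization gives $r_\ell(2,\lambda')\ge r_\ell(2,u,u)\,r_\ell(\lambda')>0$. This contradicts \eqref{eq:nop}.

\textbf{Step 2.} $|\varepsilon|\le2\ell$.

Let $Q_0$ be the partition from the proof of Lemma \ref{lem:walsh}. Its blocks are even, and $\varepsilon$ vanishes on $Z$. Hence \eqref{eq:factor} and Lemma \ref{lem:flip} give $\xi_{Q_0}^*D=\D_\ell(\varepsilon|_P)$ and $r_\ell(\varepsilon|_P)=r_\ell(\lambda)>0$. This divisor is zero by (ii), so $|\varepsilon|\le2\ell$ by Lemma \ref{lem:nonvan}.

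Lemma \ref{lem:wall} now applies. For $F_0$ it gives
\begin{gather}
\varepsilon_s\ge1,\qquad\varepsilon_B\ge1,\qquad\varepsilon_s+\varepsilon_B\ge\varepsilon_a+2,\label{eq:Fa}\\
\text{$\{a,d\}$ is not dominant for $d\in\{w,x_1,x_2,x_3\}$.}\label{eq:Fb}
\end{gather}
For the two curves in (iv), on which $D$ vanishes, it gives the following in view of \eqref{eq:Fb}:
\begin{equation}\label{eq:root}
\begin{gathered}
\text{if $J\in\{J_1,J_2\}$ satisfies $\varepsilon_J\ge1$ and $\varepsilon_s+\varepsilon_J\ge\varepsilon_a+2$,}\\
\text{then $\{a,b_i\}$ is dominant for some $b_i\notin J$.}
\end{gathered}
\end{equation}
Finally, a dominant pair carries at least half of $|\varepsilon|$, and $\varepsilon_s\ge1$. Hence
\begin{equation}\label{eq:disjoint}
\text{two disjoint pairs in $P\setminus\{s\}$ cannot both be dominant.}
\end{equation}

\textbf{Step 3.} If $\{x_j,d\}$ is dominant and $d\ne s$, then $d\in B$.

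By \eqref{eq:Fb}, $d\ne a$. Suppose that $d=w$ or $d=x_h$ for some $h\neq j$. Since $\{a,d\}$ is not dominant, we get $\varepsilon_{x_j}>\varepsilon_a$. Then \eqref{eq:root} applies to the set $J$ that contains $x_j$, and some $\{a,b_i\}$ is dominant. This pair is disjoint from $\{x_j,d\}$, contrary to \eqref{eq:disjoint}.

\textbf{Step 4.} $\varepsilon_{x_j}\ge\varepsilon_{b_j}$ for $j=1,2,3$.

Suppose that $\varepsilon_{x_j}<\varepsilon_{b_j}$. Then $C(\{b_j\},x_j)$ satisfies condition (a) of Lemma \ref{lem:wall}. By (iii) it must fail condition (b). So Step 3 shows that $\{x_j,b_i\}$ is dominant for some $i\ne j$. In particular $\varepsilon_{x_j}+\varepsilon_{b_i}\ge\varepsilon_{b_j}+\varepsilon_{x_i}$, and hence $\varepsilon_{x_i}<\varepsilon_{b_i}$. The same argument, applied to $i$, shows that $\{x_i,b_h\}$ is dominant for some $h\ne i$. The two pairs are disjoint, contrary to \eqref{eq:disjoint}.

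\textbf{Step 5.} Conclusion.

By Step 4, $\varepsilon_{J_1}+\varepsilon_{J_2}\ge2\varepsilon_B$. Choose $J\in\{J_1,J_2\}$ with $\varepsilon_J\ge\varepsilon_B$. By \eqref{eq:Fa} and \eqref{eq:root}, $\{a,b_i\}$ is dominant for some $b_i\notin J$. Then also $x_i\notin J$, so
\[ \varepsilon_a+\varepsilon_{b_i}\ \ge\ \varepsilon_s+\varepsilon_J+\varepsilon_{x_i}\ \ge\ \varepsilon_s+\varepsilon_B+\varepsilon_{b_i}. \]
This contradicts \eqref{eq:Fa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
(1) Rescale each nonzero $\sltwo$ divisor on $\M{13}$ so that its degrees on all F-curves add up to $1$, and let $\Omega$ be the closure of the resulting set. Then $\Omega$ is compact and lies in an affine hyperplane missing the origin, so the convex cone spanned by $\Omega$ is closed. Hence every element of $\CB{\sltwo,13}$ is a finite nonnegative combination of elements of $\Omega$. These are nef, so it is enough to treat $\Delta\in\Omega$.

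Write $\Delta=\lim_k c_k\D_{\ell_k}(\lambda^k)$, and suppose that $\Delta\cdot\Gamma=0$ and $\Delta\cdot F_0>0$. By Lemma \ref{lem:walsh}, for large $k$ the divisor $\D_{\ell_k}(\lambda^k)$ is positive on $F_0$ and on the four curves $F(\{z\},\{z'\},\{z''\},*)$. By \eqref{eq:three}, any three points of $Z$ have total weight greater than $\ell_k$, and so does $\{s,a\}\cup B$. Therefore
\[ |\lambda^k|>\tfrac43\ell_k+\ell_k=\tfrac73\ell_k. \]
Theorem \ref{thm:limit} now gives an $\sltwo$ divisor that vanishes on $\Gamma$ and is positive on $F_0$. This contradicts Proposition \ref{prop:single}.

(2) Let $\ell=7N+2$ and $D_N=\D_\ell(\lambda)$, with the following weights.
\[
\begin{array}{c|ccccccc}
 & s & a & w & b_1,x_1 & b_2,x_2 & b_3,x_3 & z_1,\dots,z_4\\ \hline
\lambda & 1 & 3N+2 & 5N+1 & 2N & N+1 & N & 7N+2\\
\varepsilon & 1 & 4N & 2N+1 & 2N & N+1 & N & 0
\end{array}
\]
Then $|\varepsilon|=14N+4=2\ell$, so \eqref{eq:classical} applies.

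For a curve in (i), the block $\{z,z'\}$ always has label $0$. The labels of the other three blocks then form an admissible triple, so their sum is at most $2\ell$. For a curve in (ii), the four labels have sum at most $|\varepsilon|=2\ell$ by Lemma \ref{lem:flip} and \eqref{eq:bounds}. By Theorem \ref{thm:degree}, $D_N$ vanishes on both families. For the curves in (iii) and for $C(J_1,a)$ we have $\varepsilon_s+\varepsilon_J=\varepsilon_k+1$. By parity, all terms of \eqref{eq:classical} vanish for these curves.

For $C(J_2,a)$ we have $\varepsilon_{J_2}=4N+2$ and $R=\{w,b_1,x_1\}$, so $q$ is odd. The only term that can contribute to \eqref{eq:classical} is $(p,q)=(4N+2,1)$, and its first three factors equal $1$. Each summand of $V_1\otimes V_{2N+1}=V_{2N}\oplus V_{2N+2}$ occurs once in $V_{2N}\otimes V_{2N}$. Hence
\[ D_N\cdot\Gamma=D_N\cdot C(J_2,a)=\dim\big(V_1\otimes V_{2N+1}\otimes V_{2N}\otimes V_{2N}\big)^{\sltwo}=2. \]

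For $F_0$ we have $\varepsilon_B=4N+1$ and $R=\{w,x_1,x_2,x_3\}$, so $q$ is even. The only term that can contribute is $(p,q)=(4N+1,0)$, and again its first three factors equal $1$. Each of the $N+1$ summands of $V_{N+1}\otimes V_N=V_1\oplus V_3\oplus\dots\oplus V_{2N+1}$ occurs once in $V_{2N+1}\otimes V_{2N}$. Hence
\[ D_N\cdot F_0=\dim\big(V_{2N+1}\otimes V_{2N}\otimes V_{N+1}\otimes V_N\big)^{\sltwo}=N+1.\qedhere \]
\end{proof}

\section{Consequences}\label{sec:cons}

Let $n\ge13$, and let $\pi\colon\M{n}\to\M{13}$ be the forgetful map. Each $\pi^*D_N$ is an $\sltwo$ conformal block divisor, with weight zero at the additional points.

\begin{prop}\label{prop:escape}
A finitely generated subcone of $\CB{\sltwo,n}$ contains $\pi^*D_N$ for only finitely many $N$.
\end{prop}

\begin{proof}
Let $Q$ be the partition that merges all the additional points with $w$. Then $\xi_Q\colon\M{13}\to\M{n}$ is a section of $\pi$. By \eqref{eq:factor}, $\xi_Q^*$ maps $\CB{\sltwo,n}$ into $\CB{\sltwo,13}$. So we may assume that $n=13$.

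Let $\Delta_1,\dots,\Delta_r$ generate the subcone. By Theorem \ref{thm:two}(1), $\Delta_i\cdot F_0=0$ whenever $\Delta_i\cdot\Gamma=0$. Hence there is a constant $C$ with $\Delta_i\cdot F_0\le C\,\Delta_i\cdot\Gamma$ for all $i$, and the same inequality holds on the whole subcone. By Theorem \ref{thm:two}(2), it fails for $D_N$ once $N+1>2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cone $\CB{\sltwo,n}$ contains every $\pi^*D_N$, so it is not finitely generated by Proposition \ref{prop:escape}.
\end{proof}

Since $\CB{\sltwo,n}$ is closed and contains no line, it follows that it has infinitely many extremal rays for $n\geq 13$. It also follows that the cone spanned by the $\sltwo$ divisors, before taking the closure, is not finitely generated.

\begin{proof}[Proof of Corollary \ref{cor:levels}]
There are finitely many divisors of level at most $\ell_0$. Up to scaling, the divisors of critical level are the pullbacks of the polarizations of the GIT quotients of $(\mathbb P^1)^n$ \cite[Theorem 4.5]{Fak12}, and the closed cone that these span is finitely generated \cite[Section 4]{GG12}. The divisors of rank one span a finitely generated cone as well \cite[Corollary 8.1]{Hob16}. The sum of the three cones is a finitely generated, hence closed, subcone of $\CB{\sltwo,n}$. Now apply Proposition \ref{prop:escape}.
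\end{proof}

\section{Further Discussion}\label{sec:further}

\subsection{The number of marked points}
We do not claim that $13$ is optimal. The nine points of $P$ carry the inequalities of Proposition \ref{prop:single} and the two tensor products that compute $D_N\cdot\Gamma$ and $D_N\cdot F_0$. The four points of $Z$ pin down the form of the weights, and they keep approximating sequences away from the critical level, where Theorem \ref{thm:limit} says nothing. Finite generation of $\CB{\sltwo,n}$ for $6\le n\le12$ is not decided here. In particular, our results are compatible with Fakhruddin's conjectural description for $n=6$.

\subsection{Other Lie algebras}
Lemma \ref{lem:walsh} holds for all nef classes, but Proposition \ref{prop:single} and Theorem \ref{thm:limit} rely on the fusion rules and the four point formula for $\sltwo$. A divisor for another Lie algebra may vanish on $\Gamma$ and be positive on $F_0$. So our argument does not decide whether $\CB{\mathfrak g,n}$ is finitely generated for $\mathfrak g$ of higher rank, or whether the conformal block divisors of all Lie algebras together span a finitely generated cone.

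\end{document}
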